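# Separating regular tree languages by first-order logic with successor is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable, and coNP-complete, whether two regular languages of finite ranked trees can be separated by a first-order sentence over the child relations. The same holds when modulo-counting quantifiers are allowed. On words, this determines the complexity of separation by locally threshold testable languages, previously known to lie between coNP and 2-EXPSPACE. The proof adapts the bi-cancelable transitions that Rojas Collins, Köcher and Zetzsche introduced for Parikh automata.

## 1. Introduction

View a finite ranked tree as a structure with a unary predicate for each letter and a binary relation "$y$ is the $j$-th child of $x$" for each $j$. There is no descendant order. Write FO for first-order logic over this signature, and FO$_{\rm mod}$ for its extension by the quantifiers "the number of $x$ such that … is congruent to $j$ modulo $m$". On words, FO is the logic FO(+1), which defines the locally threshold testable (LTT) languages.

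A sentence *separates* $L_1$ from $L_2$ if it is true on all of $L_1$ and false on all of $L_2$. Definability is the special case where $L_2$ is the complement of $L_1$.

### Previous results

**Trees.** Benedikt and Segoufin [1] proved that definability of a regular tree language in FO, and in FO$_{\rm mod}$, is decidable. Separation of regular tree languages is decidable for piecewise testable separators (Goubault-Larrecq and Schmitz [6]) and undecidable for deterministic tree-walking automata (Bojańczyk [3]). To my knowledge, decidability of separation was open for both FO and FO$_{\rm mod}$.

**Words.** Decidability of LTT separation follows from work on pointlike sets, notably Steinberg's [11]. Place, van Rooijen and Zeitoun [8] gave a direct algorithm, a 2-EXPSPACE upper bound and a coNP lower bound. I know of no later improvement.

The algorithm for words uses a *delay theorem*, which bounds the radius that a separator needs to inspect. Place and Segoufin [9] report that attempts to prove such a theorem for trees had failed.

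### New result

**Theorem 1.** Given two nondeterministic tree automata over a ranked alphabet that is part of the input, each of the following questions is coNP-complete.

1. Are their languages separable in FO?
2. Are their languages separable in FO$_{\rm mod}$?

Both problems remain coNP-complete on words, for NFAs and for DFAs.

Thus both decidability theorems of [1] for ranked trees extend from definability to separation, and the complexity gap for LTT in [8] closes. When a separator exists, one can be computed by enumerating sentences and testing each with tree automata. The theorem does not address the descendant order, or locally testable separators (threshold one).

### Method

Rojas Collins, Köcher and Zetzsche [10] characterize inseparability of semilinear sets through *twin-unbounded* coordinates, which both sides can pump with the same support. For Parikh automata the coordinates are exponentially many cycles. Their key observation is that a cycle is twin-unbounded exactly when each of its transitions is *bi-cancelable*: it lies in two zero-effect flows, one for each side, with equal support. It therefore suffices to guess a set of transitions.

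Our coordinates are tree patterns of depth $k$, and we must treat all $k$ at once. We guess one set $U$ of transitions of the product automaton. On each side we require a flow that covers $U$ and may also use certain *switches*, which change the state of the other automaton. Every pattern readable with $U$, of any depth, can then be pumped on both sides. What remains is a list of pieces that both sides must use exactly once. No delay theorem is needed.

The switches are inspired by the guarded swaps of [1] and the common loops of [8]. The use of Parikh images for LTT appears in [2, 8].

## 2. Preliminaries

Nodes are addresses, so $xj$ is the $j$-th child of $x$. A word is a unary tree ending in an end marker.

Fix automata $A_i=(Q_i,\Delta_i,I_i)$ for $i=1,2$, with languages $L_i$. Transitions have the form $p\to a(p_1,\dots,p_\alpha)$, where $\alpha\ge0$ is the arity of $a$. A run is accepting if its root state is in $I_i$. We call $i$ a *side*.

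A *context* is a tree in which some non-root leaves may be unlabelled *holes*. A run on a context assigns states to all nodes, including holes, and uses a transition at each labelled node.

For $k\ge1$, a *$k$-type* is a context with all labelled nodes at depth less than $k$ and all holes at depth exactly $k$. The $k$-type of a node is its subtree cut off at depth $k$. Two trees are *$(k,d,m)$-equivalent* if

- their roots have the same $k$-type, and
- for every $k$-type, its numbers of occurrences are equal, or are both at least $d$ and congruent modulo $m$.

**Fact A (Hanf locality [5, 7]).** For every FO$_{\rm mod}$ sentence there are $k,d,m$ such that $(k,d,m)$-equivalent trees agree on it. For an FO sentence one can take $m=1$.

The cited theorems count radius-$\ell$ neighbourhoods in structures of bounded degree. Our version follows with $k=2\ell+1$. The neighbourhood of a node at depth at least $\ell$ is determined by the $k$-type of its $\ell$-th ancestor and its address below that ancestor. The remaining neighbourhoods are determined by the root type.

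A *grammar* is a finite set of rules, each with a head nonterminal and a list of child nonterminals. A *derivation* is a finite tree of rules with no unexpanded nonterminal. Transitions are rules in this sense. Define
$$\partial(\text{rule})=(\text{sum of its children})-(\text{its head})$$
in the free abelian group on the nonterminals, and extend $\partial$ linearly.

**Fact B (Esparza [4, Theorem 3.1]).** A vector $u$ of natural numbers counts the rule occurrences of some derivation from $S$ if and only if

1. $S+\partial u=0$, and
2. the head of every rule in $\operatorname{supp}u$ is reachable from $S$ by head-to-child steps through rules in $\operatorname{supp}u$.

**Fact C (subgroup separability; see [10]).** Every subgroup $\Gamma$ of $\mathbb Z^n$ equals $\bigcap_{m\ge1}(\Gamma+m\mathbb Z^n)$.

## 3. Certificates of inseparability

Let $R=Q_1\times Q_2$ and $N=|R|^2$. Let $\Delta$ be the set of transitions of the product automaton. Write $r[i]$ and $\delta[i]$ for the $i$-th components of a product state and a product transition.

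All definitions in this section depend on a set $U\subseteq\Delta$. A *$U$-run* uses only transitions in $U$. A $k$-type is *readable from* $r\in R$ if it has a $U$-run with root state $r$.

**Safe pairs.** A *joint step* from $(r,s)\in R^2$ consists of two transitions of $U$ with the same letter,
$$r\to a(r_1,\dots,r_\alpha),\qquad s\to a(s_1,\dots,s_\alpha).$$
Its *successors* are the pairs $(r_j,s_j)$.

For $P\subseteq R$, put $S_0=R\times P$. Let $S_{j+1}$ consist of the pairs in $S_0$ that have a joint step with all successors in $S_j$. This decreasing sequence is constant from $S_N$ on. Put $\operatorname{Safe}(P)=S_N$. This set is monotone in $P$.

**Productive states.** Let $P_i$ be the least subset of $R$ satisfying:

- **(P1)** If $r\to a(r_1,\dots,r_\alpha)$ is in $U$ and all $r_j\in P_i$, then $r\in P_i$.
- **(P2)** If $(r,s)\in\operatorname{Safe}(P_i)$ and $r[i]=s[i]$, then $r\in P_i$.

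**Switches and ports.** Form a directed graph on $R^2$. For each joint step from $(r,s)$, draw an edge to its $j$-th successor if all its other successors lie in $\operatorname{Safe}(P_1\cap P_2)$. Let $\Lambda$ be the set of vertices on nonempty cycles.

An *$i$-switch* is a rule with head $r$ and single child $s$, where $(r,s)\in\Lambda$ and $r[i]=s[i]$. The grammar $G_i$ consists of $U$ and the $i$-switches. A state $r$ is a *port* if $(r,r)\in\Lambda$.

**Pieces.** A *piece* is a context with a $\Delta$-run whose hole states are ports. We regard it as a rule whose children are its hole states. There are two kinds.

- An *inner piece* has a port as its root state, and this state is its head.
- A *top piece* has its root state in $I_1\times I_2$, and its head is a fresh symbol $\top$.

**Definition.** A *certificate* consists of $U$, a top piece $\pi_0$, a list of inner pieces $\pi_1,\dots,\pi_e$ (repetitions allowed), and vectors $u_i,f_i\in\mathbb N^{G_i}$, such that for $i=1,2$:

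- **(C1)** Some derivation from $\top$ uses each $\pi_j$ exactly once, and otherwise uses the rules of $G_i$ with multiplicities $u_i$.
- **(C2)** $\partial f_i=0$ and $U\subseteq\operatorname{supp}f_i\subseteq\operatorname{supp}u_i$.

Condition (C2) is our version of bi-cancelability.

For modulo counting we need one more condition. A *square* is a vector
$$(p,q)-(p,q')-(p',q)+(p',q')\in\mathbb Z^R$$
such that, for every $k$, some $k$-type is readable from all four displayed states. It suffices to check $k=|R|^4$, by the same decreasing iteration as for Safe, now on quadruples. Let $\Gamma$ be the group generated by the squares and the vectors $\partial\delta$ for $\delta\in U$. The extra condition is:

- **(C3)** The vector $\beta=\top+\sum_{j=0}^e\partial\pi_j\in\mathbb Z^R$ belongs to $\Gamma$.

**Theorem 2.** The languages $L_1,L_2$ are FO-inseparable if and only if a certificate exists. They are FO$_{\rm mod}$-inseparable if and only if a certificate satisfying (C3) exists.

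Sections 4 and 5 prove the first statement, and Section 6 proves the second.

## 4. From a certificate to indistinguishable trees

Fix a certificate and $k\ge2$. A *free pair* $(\tau,\delta)$ consists of a $k$-type $\tau$ and a transition $\delta$ such that $\tau$ has a $U$-run using $\delta$ at the root. We then also call $\tau$ free. A node of a tree with an $A_i$-run is *free* if its $k$-type and transition are $\tau$ and $\delta[i]$ for some free pair $(\tau,\delta)$.

**Proposition 3.** For every $d\ge1$ there are trees $t_i\in L_i$, with accepting runs and designated *core* nodes, such that:

1. The roots are core nodes. There is a bijection between the two cores that preserves $k$-types and matches the roots.
2. Every non-core node is free.
3. For each free pair $(\tau,\delta)$, at least $d$ non-core nodes of $t_i$ have type $\tau$ and transition $\delta[i]$.

In these trees every free type occurs at least $d$ times, and every other type occurs equally often on both sides. The trees are therefore $(k,d,1)$-equivalent. By Fact A, a certificate implies FO-inseparability.

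*Proof.* Fix a side $i$. Call a tree with an $A_i$-run and a set of core nodes *$r$-good* if its root state is $r[i]$, its root type is readable from $r$, and its non-core nodes are free. Induction on contexts gives:

> $(*)$ Let $C$ have a $U$-run from $r$. Plug an $s$-good tree into each hole with state $s$, and project the run on $C$ to side $i$. The result is $r$-good, with the labelled nodes of $C$ non-core.

**Step 1: every $r\in P_i$ has an $r$-good tree without core nodes.**

Let $P$ be the set of states that have such a tree. By $(*)$ it satisfies (P1).

Suppose $(r,s)\in\operatorname{Safe}(P)$ and $r[i]=s[i]$. Unfolding joint steps gives a $k$-type $C$ with $U$-runs from both $r$ and $s$, where the run from $s$ has all hole states in $P$. By $(*)$, $C$ extends to an $s$-good tree without core nodes. Its root type is $C$, so it is also $r$-good. Thus $P$ satisfies (P2), and $P_i\subseteq P$.

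**Step 2: pads.**

For each $(r,s)\in\Lambda$, fix a closed walk of length at least $k$ from $(r,s)$. Its joint steps spell a path, the *spine*, which ends in a *main hole*. Each child off the spine carries a pair in $\operatorname{Safe}(P_1\cap P_2)$. Unfold that pair for $k$ levels.

We obtain a context, independent of $i$, with all holes at depth at least $k$. It has a first $U$-run from $r$ and a second $U$-run from $s$. The second run has state $s$ at the main hole and states in $P_1\cap P_2$ at the other holes. On side $i$, fill those other holes using Step 1. Call the result the *pad* of $(r,s)$, and equip it with the projection of the second run.

If $r[i]=s[i]$, placing this pad above an $s$-good tree yields an $r$-good tree. Indeed, the result is $s$-good by $(*)$, and the first run shows that its root type is readable from $r$.

**Step 3: translating derivations.**

Translate a derivation from $\top$ bottom-up, producing an $r$-good tree for each subderivation from $r\in R$.

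- For a rule of $U$, use $(*)$.
- For an $i$-switch, insert its pad.
- For a piece, insert its context with the projected run. Below each hole with state $s$, insert the pad of $(s,s)$. For an inner piece with head $r$, also insert the pad of $(r,r)$ above it.

In the last case, declare the labelled nodes of the piece and of the spine of its upper pad to be core nodes. All other new nodes are free by $(*)$. For an inner piece, the upper pad makes the root type readable from $r$, so the invariant holds. The top piece makes the final run accepting.

The $k$-type of a core node depends only on its piece and the unfilled pads, since all holes of these pads that lie below the node are at distance at least $k$ from it. It is therefore independent of the side and of the derivation. Statements 1 and 2 follow whenever both derivations use each piece once.

**Step 4: pumping all free pairs.**

For each free pair $(\tau,\delta)$, choose a witnessing $U$-run $\rho$. Let $\Psi(\rho)$ count its transitions. Introduce a new rule $[\rho]$ whose head is the root state of $\rho$ and whose children are its hole states. Then $\partial[\rho]=\partial\Psi(\rho)$. Consider
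$$u_i+Tf_i+d\sum_\rho\bigl([\rho]-\Psi(\rho)\bigr).$$

By (C2), for large $T$ this vector is nonnegative, has the same image under $\partial$ as $u_i$, and has the same support within $G_i$. The head of each new rule is the head of a rule of $U\subseteq\operatorname{supp}u_i$, so it is reachable. By Fact B, this vector together with one copy of each piece comes from a derivation.

Translate that derivation as in Step 3, using $(*)$ for the new rules. Each use of $[\rho]$ gives a non-core node with type $\tau$ and transition $\delta[i]$. This proves statement 3. ∎

## 5. From inseparability to a certificate

Assume that $L_1,L_2$ are inseparable in one of the two logics. Up to equivalence there are finitely many formulas with given free variables, bounded quantifier rank and bounded moduli. Hence for every $n$ there are trees $t_i^n\in L_i$ that agree on all sentences of rank at most $n$ (and moduli at most $n$, for FO$_{\rm mod}$). Fix accepting runs on them.

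### 5.1 The set $U$

Consider a side $i$, an isomorphism type $\nu$ of pointed radius-$\ell$ neighbourhoods, and a transition of $A_i$. Count the nodes of $t_i^n$ that have this neighbourhood and use this transition. There are countably many such counts. After passing to a diagonal subsequence, each is bounded or tends to infinity. In the latter case call the combination *frequent* on side $i$.

Let $U_\ell$ consist of those $\delta\in\Delta$ for which some radius-$\ell$ type $\nu$ makes $(\nu,\delta[i])$ frequent on side $i$ for both $i$. Then $U_{\ell+1}\subseteq U_\ell$. Choose $\ell_0\ge1$ from which this sequence is constant, and put $U=U_{\ell_0}$.

Call a node *exceptional* if its radius-$\ell_0$ type and transition are not frequent. There is a constant $b$ such that the two trees together have fewer than $b$ exceptional nodes, for every $n$. Put
$$K=(2b+1)(N+1),\quad \ell_1=\ell_0+N,\quad \ell_2=\ell_1+N+2K+2,\quad \ell_3=\ell_2+2K.$$

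We use only finitely many radii below, all independent of $n$. We take $n$ sufficiently large and drop the superscript.

### 5.2 Marks and twins

By the usual back-and-forth argument, a node selected in either tree can be answered in the other at the cost of one unit of quantifier rank. Select the root of $t_1$ and all exceptional nodes of both trees. Mark each selected node and its answer with a fresh unary predicate.

Each tree now has at most $b$ marked nodes, including its root and all its exceptional nodes. Each mark occurs once in each tree. The marked trees agree up to rank $n-b$.

For $x\in t_1$ and $y\in t_2$, write $x\sim_\ell y$ if their marked, pointed radius-$\ell$ neighbourhoods are isomorphic. We then call them *$\ell$-twins*. Write $\langle x,y\rangle\in R$ for their pair of states and, for twins, $\delta(x,y)$ for their product transition. Twins have the following properties.

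- **(T1)** Every node has an $\ell$-twin. If $x\sim_\ell y$ and $|w|\le\ell$, then $xw$ exists exactly when $yw$ does, and in that case $xw\sim_{\ell-|w|}yw$.
- **(T2)** If $x\sim_{\ell_0}y$ and these nodes are unmarked, then $\delta(x,y)\in U$.
- **(T3)** A node within distance $\ell$ of a mark has exactly one $\ell$-twin.

Existence in (T1) holds because neighbourhood types are FO-definable. Property (T2) holds because neither node is exceptional. For (T3), a node is determined by a mark and a sequence of parent moves and numbered child moves.

Call a node *clean* if its subtree contains no mark. The next three lemmas also hold with the sides exchanged.

**Lemma 4.** Let $x\in t_1$ be clean, with $\ell_1$-twins $y,y'$. Suppose $\langle xw,y'w\rangle\in P$ for all nodes $xw$ with $|w|\le N$. Then $(\langle x,y\rangle,\langle x,y'\rangle)\in\operatorname{Safe}(P)$.

*Proof.* For $|w|<N$, the transitions $\delta(xw,yw)$ and $\delta(xw,y'w)$ form a joint step, by (T1) and (T2). Downward induction on $|w|$ gives $(\langle xw,yw\rangle,\langle xw,y'w\rangle)\in S_{N-|w|}$. ∎

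**Lemma 5.** If $x\in t_1$ is clean and $x\sim_{\ell_1}y$, then $\langle x,y\rangle\in P_1$.

*Proof.* Use induction on the height of the subtree at $x$. Choose an $(\ell_1+N)$-twin $y'$ of $x$. For $1\le|w|\le N$ we have $xw\sim_{\ell_1}y'w$, so $\langle xw,y'w\rangle\in P_1$ by induction. Then $\langle x,y'\rangle\in P_1$ by (T2) and (P1). Lemma 4 and (P2) give $\langle x,y\rangle\in P_1$. ∎

**Lemma 6.** Let $y,y'$ be $\ell_2$-twins of $x\in t_1$, and let $xw$ be a node with $|w|=K$. Then some proper prefix $v$ of $w$ satisfies
$$(\langle xv,yv\rangle,\langle xv,y'v\rangle)\in\Lambda.$$

*Proof.* Let $v_j$ be the prefix of $w$ of length $j$. Call an index $j<K$ *dirty* if a mark lies in the subtree at $xv_j$ but outside the subtree at $xv_{j+1}$, or in the subtree at $y'v_j$ but outside the subtree at $y'v_{j+1}$. At most $2b$ indices are dirty. By the choice of $K$, some $N+1$ consecutive indices are not dirty.

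Let $j$ be one of them. By (T2), $\delta(xv_j,yv_j)$ and $\delta(xv_j,y'v_j)$ form a joint step. Let $xu$ be a child of $xv_j$ other than $xv_{j+1}$. Both $xu$ and $y'u$ are clean. Lemma 5, applied on both sides, gives
$$\langle xuw',y'uw'\rangle\in P_1\cap P_2\qquad\text{for }|w'|\le N.$$
By Lemma 4, the successor at $u$ lies in $\operatorname{Safe}(P_1\cap P_2)$.

So the graph defining $\Lambda$ has an edge from the pair at $v_j$ to the pair at $v_{j+1}$. Two of our $N+1$ indices carry the same pair, which therefore lies on a cycle. ∎

### 5.3 The pieces

Let $D_i$ be the set of nodes of $t_i$ within distance $2K+1$ of a mark. By (T3), each $x\in D_1$ has a unique $(2K+1)$-twin $h(x)$. By (T1), this is also its unique twin at each larger radius that we use.

The map $h$ is a bijection $D_1\to D_2$ preserving letters and marks. If $x,xj\in D_1$, then $h(x)j$ is a $(2K+1)$-twin of $xj$, so $h(xj)=h(x)j$. The same holds for $h^{-1}$. Thus $h$ is an isomorphism of the induced forests.

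Call $x\in D_1$ a *cut node* if $\langle x,h(x)\rangle$ is a port. In the forest $D_1$, delete the edge entering each cut node. Keep the components that contain a mark.

Each component has height at most $K$. Otherwise it contains a downward path with $K+1$ edges. Apply Lemma 6 at the second node $x$ of this path, with $y=y'=h(x)$. This finds a cut node on the path below its first node, a contradiction.

Consequently each kept component lies within distance $2K$ of a mark, and all its neighbours in $t_1$ lie in $D_1$. Its top node is thus the root of $t_1$ or a cut node. Each child of one of its nodes that lies outside it is a cut node. Turn these children into holes and use the run $x\mapsto\langle x,h(x)\rangle$. The root component becomes a top piece and the other kept components become inner pieces.

Via $h$, the same construction in $t_2$ gives the same list of pieces. There are at most $b$ pieces, all of bounded height. After passing to a subsequence, the list does not depend on $n$.

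### 5.4 The derivations

**Lemma 7.** For each side $i$ and each $M$, some derivation from $\top$ uses each piece exactly once, otherwise uses only rules of $G_i$, and uses every rule of $U$ at least $M$ times.

*Proof.* By symmetry take $i=1$. We walk down $t_1$ while following a twin in $t_2$, and replace the twin every $K$ levels.

Call a node of $t_1$ an *anchor* if its depth is a multiple of $K$. Choose an $\ell_3$-twin $z^*$ for each anchor $z$, for now arbitrarily. Write each node as $x=zv$, where $z$ is an anchor and $|v|<K$. Put
$$\operatorname{new}(x)=z^*v.$$
If $z$ is the root, put $\operatorname{old}(x)=\operatorname{new}(x)$. Otherwise write $z=z_-u$ with $|u|=K$, and put
$$\operatorname{old}(x)=z_-^*uv.$$
Both nodes are $\ell_2$-twins of $x$.

Call $x$ a *switching node* if it is the first node on the path from $z$ to $x$ that satisfies
$$(\langle x,\operatorname{old}(x)\rangle,\langle x,\operatorname{new}(x)\rangle)\in\Lambda.$$
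Put $\operatorname{out}(x)=\operatorname{new}(x)$ if that path, including $x$, contains a switching node. Otherwise put $\operatorname{out}(x)=\operatorname{old}(x)$. Finally, put $\operatorname{in}(xj)=\operatorname{out}(x)j$, and let $\operatorname{in}$ map the root to the root.

By Lemma 6, every path from an anchor to the next anchor meets a switching node strictly before its end. Hence $\operatorname{in}(z)=\operatorname{old}(z)$ at every anchor. It follows that $\operatorname{in}(x)=\operatorname{out}(x)$ except possibly at switching nodes, where these nodes are $\operatorname{old}(x)$ and $\operatorname{new}(x)$ respectively.

Build a derivation along $t_1$ as follows. At $x$, if $\operatorname{in}(x)\ne\operatorname{out}(x)$, first use the 1-switch from $\langle x,\operatorname{in}(x)\rangle$ to $\langle x,\operatorname{out}(x)\rangle$. Then use $\delta(x,\operatorname{out}(x))$.

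On $D_1$, uniqueness of twins gives $\operatorname{in}=\operatorname{out}=h$. The transitions on each kept component therefore combine into one use of its piece. All remaining nodes are unmarked, so their transitions lie in $U$ by (T2).

It remains to choose the twins $z^*$ so that every $\delta\in U$ occurs $M$ times. Since $U=U_{\ell_3+2K}$, some type $\nu$ of radius $\ell_3+2K$ makes $(\nu,\delta[i])$ frequent on both sides. Balls of fixed radius have bounded size. So for large $n$ we can choose, for every $\delta\in U$,

- $M$ nodes $x\in t_1$ with type $\nu$ and transition $\delta[1]$, and
- one node $y\in t_2$ with type $\nu$ and transition $\delta[2]$,

with all chosen nodes at distance more than $\ell_3+2K$ from the marks, and all chosen nodes of $t_1$ at pairwise distance more than $4K$.

For each chosen $x$, let $z^*$ and $z_-^*$ be the images of its two anchors under the neighbourhood isomorphism from $x$ to $y$. These are $\ell_3$-twins, and the choices for different $x$ do not conflict. Then $\operatorname{old}(x)=\operatorname{new}(x)=y$, so the derivation uses $\delta$ at $x$, outside the pieces. ∎

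By Lemma 7, there is an infinite sequence of such derivations in which the count of every rule of $U$ strictly increases. Dickson's lemma gives an earlier count vector $u$ and a later one $u'$ with $u\le u'$. Put $u_i=u'$ and $f_i=u'-u$. Both derivations use the same pieces, so $\partial f_i=0$. Conditions (C1) and (C2) hold. This proves the FO part of Theorem 2.

## 6. Modulo counting

### 6.1 Condition (C3) is necessary

Carry out Section 5 for FO$_{\rm mod}$. Fix $m\ge1$ and put $\ell=\ell_2+|R|^4$. For large $n$, each marked radius-$\ell$ type occurs in both trees or in neither, and its numbers of occurrences are congruent modulo $m$. All coefficients in this subsection lie in $\mathbb Z/m\mathbb Z$.

There is a matrix $\lambda(x,y)$, supported on $\ell$-twins, with all row and column sums equal to 1. To construct it, let $X\subseteq t_1$ and $Y\subseteq t_2$ be the nodes of one occurring type, and pick $x_0\in X$, $y_0\in Y$. Within $X\times Y$, put $2-|Y|$ at $(x_0,y_0)$, put 1 at the other entries of that row and column, and put 0 elsewhere.

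Define $\lambda'(xj,yj)=\lambda(x,y)$ for twins $x,y$. Put $\lambda'=1$ at the pair of roots and $\lambda'=0$ elsewhere. This matrix also has all row and column sums equal to 1, and it is supported on $(\ell-1)$-twins. If $r_0$ is the pair of root states, then
$$\sum_{x,y}(\lambda'-\lambda)(x,y)\,\langle x,y\rangle
=r_0+\sum_{x\sim_\ell y}\lambda(x,y)\,\partial\delta(x,y).\tag{1}$$

On the right of (1), a node $x$ of a kept component has the single twin $h(x)$, with coefficient 1. These terms together with $r_0$ sum to $\beta$. All other terms involve transitions of $U$, by (T2).

On the left, split $\lambda'-\lambda$ into blocks of $(\ell-1)$-twins. Each block has zero row and column sums. If its neighbourhood type contains a mark, the block has a single entry by (T3), so it contributes zero. Otherwise fix a position $(x_0,y_0)$ in the block. The block contributes
$$\sum_{x,y}(\lambda'-\lambda)(x,y)\bigl(\langle x,y\rangle-\langle x,y_0\rangle-\langle x_0,y\rangle+\langle x_0,y_0\rangle\bigr).$$
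Each bracket is a square: by (T2), the common $|R|^4$-type of these nodes is readable from all four states.

Thus $\beta\in\Gamma+m\mathbb Z^R$. Neither $\beta$ nor $\Gamma$ depends on $n$ or $m$, so Fact C gives (C3).

### 6.2 Condition (C3) is sufficient

Fix a certificate satisfying (C3), and fix $k\ge2$ and $d,m\ge1$. We correct the trees of Proposition 3 modulo $m$.

First note:

> $(**)$ Every state occurring in a transition of $U$ is both the head of some transition of $U$ and a child in some transition of $U$.

Indeed, by (C2) it is both a head and a child in rules of $G_1$. If one of these rules is a switch, the cycle witnessing membership in $\Lambda$ supplies the required transitions.

**Refined grammars.** Define a grammar $\widehat G$ whose nonterminals are the pairs $(\sigma,r)$ of a $(k-1)$-type and a product state. For each $k$-type $\tau=a(\sigma_1,\dots,\sigma_\alpha)$ and each transition $\delta=(r\to a(r_1,\dots,r_\alpha))$ in $\Delta$, it has a rule $(\tau,\delta)$. The children of this rule are the $(\sigma_j,r_j)$. Its head is $(\tau^-,r)$, where $\tau^-$ is $\tau$ cut off at depth $k-1$.

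Define $\widehat G_i$ in the same way from $A_i$. By induction from the leaves, the derivations of $\widehat G_i$ are exactly the trees with $A_i$-runs, annotated with their true $k$-types. The projection $\operatorname{pr}_i$ from $\widehat G$ to $\widehat G_i$ commutes with $\partial$.

Let $W$ be the set of nonterminals $(\sigma,r)$ with $\sigma$ readable from $r$. Free pairs are rules of $\widehat G$ with head and children in $W$. Let $H\le\mathbb Z^W$ be generated by their images under $\partial$. Let $\varphi:\mathbb Z^W\to\mathbb Z^R$ forget the type.

**Lemma 8.** We have $\ker\varphi\subseteq H$, and $\partial\delta\in\varphi(H)$ for every $\delta\in U$.

*Proof.* By $(**)$, types of every depth are readable from each state occurring in $U$. So every $\delta\in U$ belongs to a free pair, which proves the second claim.

The kernel is generated by the differences $(\sigma,r)-(\sigma',r)$ of elements of $W$. By $(**)$, $r$ is a child in some $\delta\in U$, say with head $r^+$. Put $\sigma$, respectively $\sigma'$, at that child. Put fixed readable types at the other children. This gives two free pairs $(\tau,\delta)$ and $(\tau',\delta)$. Subtracting their images under $\partial$ yields
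$$(\sigma,r)-(\sigma',r)\equiv(\tau^-,r^+)-(\tau'^-,r^+)\pmod H.$$
If $\sigma,\sigma'$ agree on their first $j$ levels, then $\tau^-,\tau'^-$ agree on their first $\min(j+1,k-1)$ levels. After $k-1$ repetitions the difference is zero. ∎

**The core.** Let $c$ count the core nodes of Proposition 3 as rules of $\widehat G$. Here we use the given run on each piece and the second run on each upper spine. Let $(\sigma_0,r_0)$ be the nonterminal at the root. By Step 3, these data depend on neither $i$ nor $d$. Put
$$\gamma=(\sigma_0,r_0)+\partial c.$$

After cancellation, the terms of $\gamma$ come from roots of pads and from side children of upper spines. Each is the root of a $U$-run with all holes at depth at least $k$. Hence $\gamma\in\mathbb Z^W$.

Moreover, $\varphi(\gamma)$ equals $\beta$ plus the vectors $\partial\delta$ of the upper-spine transitions, which lie in $U$. So $\varphi(\gamma)\in\Gamma$ by (C3).

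Lift each square to $\mathbb Z^W$ by attaching one common readable type to its four states. Both projections send a lifted square to zero. By Lemma 8, $\gamma$ is an element of $H$ plus an integer combination of lifted squares. There is therefore an integer combination $\xi$ of free pairs such that
$$(\sigma_0,r_0[i])+\partial\operatorname{pr}_i(c+\xi)=0\qquad(i=1,2).\tag{2}$$

**Removing negative coefficients.** Let $F_i$ be the set of projections of free pairs to side $i$. The tree $t_i$ of Proposition 3 has rule count $\operatorname{pr}_i(c)+v_i$ in $\widehat G_i$, where $\operatorname{supp}v_i=F_i$.

Apply the proposition again with a threshold larger than every entry of $v_i$, and subtract the two counts. This gives a vector $g_i\ge0$ with support $F_i$ and $\partial g_i=0$. Now consider
$$\operatorname{pr}_i(c+\xi)+mTg_i.$$

For large $T$, this vector is nonnegative, is at least $d$ on $F_i$, and has the same support as the rule count of $t_i$. By (2) and Fact B, it is the rule count of a derivation from $(\sigma_0,r_0[i])$. This derivation gives a tree $t_i'\in L_i$.

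In both $t_1'$ and $t_2'$, the $k$-type counts are congruent modulo $m$ to those of $c+\xi$. Free types occur at least $d$ times. The other types occur exactly as often as in $c$. Both roots have $(k-1)$-type $\sigma_0$. Thus the trees are $(k-1,d,m)$-equivalent.

Since $k,d,m$ were arbitrary, Fact A completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

### Upper bound

We test for a certificate in NP. Guess $U$. The sets $P_i$ and $\Lambda$, the ports, the switches and the squares are computable in polynomial time by the iterations of Section 3.

The pieces may be large and numerous, so we represent them by counts. By Fact B, condition (C1) amounts to the equation $\beta+\partial u_i=0$ together with a reachability condition.

On each side, reachability is witnessed by a search tree that uses at most $|R|$ rules. Hence there are at most $2|R|+1$ *distinguished* pieces, including $\pi_0$, which together with $\operatorname{supp}u_i$ witness reachability on each side $i$. For the list of remaining pieces, only their set of heads and the sum of their vectors $\partial\pi$ matter.

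The pieces with a given head are the derivations of a grammar of polynomial size: start with a product transition, continue with product transitions, and optionally stop with a hole at any port. Finite lists of inner pieces are likewise the derivations of a grammar of polynomial size. In both cases the total of the vectors $\partial\pi$ is linear in the rule counts. The sets of heads and hole states are determined by the support of these counts.

The algorithm proceeds as follows.

1. Guess the number of distinguished pieces and their heads. Introduce one vector of rule counts for each of them, and one for the remaining list.
2. Guess the supports of these vectors and of $u_i,f_i$.
3. Check the support inclusions in (C2), and the reachability condition of Fact B for each vector from step 1.
4. On each side $i$, check that the heads of all pieces and of all rules in $\operatorname{supp}u_i$ are reachable from $\top$ using only distinguished pieces and $\operatorname{supp}u_i$.
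5. Solve, with the guessed supports, the equations of Fact B for the vectors from step 1, together with $\beta+\partial u_i=0$ and $\partial f_i=0$. For FO$_{\rm mod}$, also require $\beta$ to be an integer combination of the generators of $\Gamma$.

Step 5 is an integer linear feasibility problem of polynomial size, so it is in NP. By Fact B, some sequence of guesses succeeds exactly when a certificate of the required kind exists. By Theorem 2, both separation problems are in coNP.

### Lower bound

For FO on words, hardness is due to [8]. The following reduction covers both logics.

The NP-complete problem Exact Cover asks whether some subfamily of $X_1,\dots,X_e\subseteq X=\{a_1,\dots,a_n\}$ partitions $X$. Take two further letters $0$ and $1$. For $Y\subseteq X$, let $E(Y)$ be the concatenation of the expressions $a0^*$ for $a\in Y$, in increasing order. Put
$$L_1=0^*(10^*)^eE(X),\qquad L_2=0^*\prod_{j=1}^e\Bigl(10^*\bigl(\varepsilon+E(X_j)\bigr)\Bigr).$$
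Both languages have DFAs that can be built in polynomial time.

If there is no exact cover, the FO sentence "each $a_j$ occurs exactly once" separates them.

If there is an exact cover, select its blocks in $L_2$ and replace every $0^*$ in both expressions by $0^k$. The two resulting words have the same multiset of nonzero letters. Both have exactly $k$ zeros between consecutive nonzero letters and at each end. They therefore have the same root $k$-type and identical $k$-type counts. By Fact A, the languages are inseparable even in FO$_{\rm mod}$. ∎

## References

1. M. Benedikt and L. Segoufin. Regular tree languages definable in FO and in FO$_{\rm mod}$. *ACM Transactions on Computational Logic* 11(1), 2009.
2. M. Bojańczyk. A new algorithm for testing if a regular language is locally threshold testable. *Information Processing Letters* 104(3), 2007.
3. M. Bojańczyk. It is undecidable if two regular tree languages can be separated by a deterministic tree-walking automaton. arXiv:1703.04997, 2017.
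4. J. Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. *Fundamenta Informaticae* 31(1), 1997.
5. R. Fagin, L. Stockmeyer and M. Vardi. On monadic NP vs. monadic co-NP. *Information and Computation* 120(1), 1995.
6. J. Goubault-Larrecq and S. Schmitz. Deciding piecewise testable separability for regular tree languages. *ICALP*, 2016.
7. J. Nurmonen. Counting modulo quantifiers on finite structures. *Information and Computation* 160, 2000.
8. T. Place, L. van Rooijen and M. Zeitoun. On separation by locally testable and locally threshold testable languages. *Logical Methods in Computer Science* 10(3:24), 2014.
9. T. Place and L. Segoufin. A decidable characterization of locally testable tree languages. *Logical Methods in Computer Science* 7(4:03), 2011.
10. E. Rojas Collins, C. Köcher and G. Zetzsche. The complexity of separability for semilinear sets and Parikh automata. *MFCS*, 2025. arXiv:2410.00548.
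11. B. Steinberg. A delay theorem for pointlikes. *Semigroup Forum* 63, 2001.
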